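\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}

\title{Spontaneous baryosynthesis at arbitrary initial phase:\\ analytic solution with Pauli blocking and backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate analytically the baryon asymmetry produced in Minkowski spacetime by a pseudo-Nambu-Goldstone boson released from any phase $0<\theta_i<\pi$. At lowest order in the Yukawa coupling, we prove the saturation at $\theta_i\to\pi$ that had been seen numerically. For weak friction we find the whole dependence on $\theta_i$, and the saturation value is $93\zeta(5)g^2f^2m/2\pi^5$. We then include Pauli blocking and the mean-field backreaction, for light fermions and $f\gg m$. Stable fermions lose the lowest-order asymmetry. If they decay with a small constant width, the final asymmetry is an explicit series that contains no friction parameter. For slow decays, the cubic law gives way to a linear one over a range of small phases, and a logarithmic rise precedes the saturation.
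\end{abstract}

\section{Introduction}

The universe contains more baryons than antibaryons, by about $8.6\times10^{-11}$ per unit of entropy~\cite{Planck}. Since the work of Sakharov and Kuzmin~\cite{Sakharov,Kuzmin}, this number has been regarded as the outcome of a dynamical process. In spontaneous baryogenesis~\cite{CK}, that process is the relaxation of the phase $\theta$ of a scalar field which breaks baryon number at a scale $f$. The phase is a pseudo-Nambu-Goldstone boson (pNGB) with potential $\Lambda^4(1-\cos\theta)$ and mass $m=\Lambda^2/f$. It creates fermion pairs through a Yukawa coupling $g$.

Dolgov and Freese derived the backreaction of the pairs, which is nonlocal in time~\cite{DF}. With Rangarajan and Srednicki they obtained the asymmetry $\Delta n_B=g^2f^2m\,\theta_i^3/16\pi$ for a small initial phase and weak damping~\cite{DFRS}. That calculation is of lowest order in $g$, and the nonperturbative problem was left open.

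Large phases were studied by Krasnov, Khlopov and Aydemir~\cite{KKA,KAK}. They replaced the backreaction by a free friction coefficient $\Gamma$, evaluated the lowest-order formula numerically, and saw the asymmetry level off near $\theta_i=\pi$. Cline objected to their derivation of the friction term~\cite{Cline}. The revised version of Ref.~\cite{KAK} motivates it by an adiabatic expansion, but keeps $\Gamma$ phenomenological.

The present work first treats the lowest-order problem analytically. It then goes beyond both the lowest order and the local approximation to the backreaction. The main result is
\begin{equation}\label{intro}
\Delta n_B\simeq\frac{g^2f^2m}{8\pi^2}\sum_{j\ge1}\frac{a_j(\theta_i)}{\sqrt{1+2g^2f^2r_j(\theta_i)^2/\gamma^2}} .
\end{equation}
Here $\gamma$ is the decay width of the fermions, and $r_j$ and $a_j$ are given in Eqs.~\eqref{rj} and~\eqref{aj}. The formula holds for $f\gg m\gg gf,\gamma$, in the sense made precise in Eq.~\eqref{main}. The weak-friction curve of the lowest-order theory is its limit $\gamma\gg gf$.

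Several ingredients are known from other settings. Pauli blocking of scalar decay was studied in Refs.~\cite{Boy,Baacke,KS}, and the Floquet treatment of fermion production is standard~\cite{GK}. Mode equations with a time-dependent complex mass appear in Ref.~\cite{PSW}. Ref.~\cite{Zhao} uses decays to relieve Pauli blocking in leptogenesis. The Bessel and square-root factors that we meet have counterparts in magnetic resonance~\cite{Torrey,Portis}. The new step is the calculation of the net charge, a small difference between two resonant yields, for arbitrary $\theta_i$.

Section~\ref{model} sets up the equations and Section~\ref{motion} describes the motion of the phase. Section~\ref{born} treats the lowest order. Section~\ref{stable} deals with stable fermions, and Section~\ref{final} adds decays and backreaction. We use $\hbar=c=1$ and measure times and energies in units of $m$.

\section{Theoretical Framework}\label{model}

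The model contains a fermion $Q$ with unit baryon number and a fermion $L$ with none. As in Ref.~\cite{KKA}, we neglect their bare masses and take $\theta$ to be classical and homogeneous:
\begin{equation}
\mathcal L=\frac{f^2}{2}(\partial\theta)^2-\Lambda^4(1-\cos\theta)+i\overline Q\gamma^\mu\partial_\mu Q+i\overline L\gamma^\mu\partial_\mu L+\frac{gf}{\sqrt2}\big(\overline QLe^{i\theta}+{\rm h.c.}\big).
\end{equation}
We use the notation
\begin{equation}\label{units}
u=e^{i\theta},\qquad \mu=\frac{\sqrt2\,gf}{m},\qquad \Delta n_B=\frac{g^2f^2m}{8\pi^2}\,A .
\end{equation}

The interaction couples each chirality of $Q$ to the opposite chirality of $L$. For each momentum $\bm p$ there are therefore four two-level systems, with Hamiltonian
\begin{equation}\label{H}
H_\nu=\frac12\begin{pmatrix}\nu&-\mu u\\-\mu\bar u&-\nu\end{pmatrix},\qquad \nu=\pm2|\bm p| ,
\end{equation}
where each sign occurs twice. The upper component is $Q$, and in the vacuum each system holds one fermion. We write its density matrix as $(1+\bm S\cdot\bm\sigma)/2$ and set $z=S_1-iS_2$ and $s=S_3$. The instantaneous ground state $\bm v(t)$ has
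\begin{equation}
(z,s)=(\mu u,-\nu)/E,\qquad E=\sqrt{\nu^2+\mu^2}.
\end{equation}
The energy of the system is $-E\,\bm v\cdot\bm S/2$, and the sum over systems per unit volume is $\int\nu^2d\nu/8\pi^2$.

The mechanism requires $Q$ and $L$ to decay eventually into ordinary particles, conserving baryon number. We model this by relaxation towards $\bm v$ at a constant rate $\gamma$. This is our only addition to the model. The mean-field equations are then
\begin{align}
\dot z&=-i\nu z-i\mu us-\gamma\,(z-\mu u/E),\qquad
\dot s=\mu\im(\bar uz)-\gamma\,(s+\nu/E),\label{bloch}\\
\ddot\theta&+\Gamma\dot\theta+\sin\theta=\frac{g^2}{8\pi^2\mu}\int_{-W}^{W}\nu^2\im(\bar uz)\,d\nu .\label{eom}
\end{align}
Here $W$ is the cutoff of the effective theory. The coefficient $\Gamma\ge0$ allows for an additional friction and may be zero. Initially $\theta=\theta_i\in(0,\pi)$, $\dot\theta=0$ and $\bm S=\bm v$. No local approximation has been made to the force in Eq.~\eqref{eom}.\footnote{For $\gamma=0$ and to lowest order in $\mu$, eliminating $z$ turns the force into $(g^2/4\pi^2)\int_0^W\nu^2d\nu\int_0^\infty d\tau\,\sin\nu\tau\,\sin[\theta(t-\tau)-\theta(t)]$. This is the memory term of Ref.~\cite{DF}, with the factor of two corrected in Ref.~\cite{DFRS}.}

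In the normalization~\eqref{units}, the charge carried by $Q$ and the total charge passed to the decay products are
\begin{equation}\label{charge}
N(t)=\frac1{\mu^2}\int_{-W}^W\nu^2s\,d\nu,\qquad A_{\rm fin}=\gamma\int_0^\infty N\,dt .
\end{equation}
The equations are invariant under the reflection
\begin{equation}\label{refl}
(\theta,\nu,z,s)\to(-\theta,-\nu,\bar z,-s),
\end{equation}
which reverses the sign of $N$. Below, $C$, $c$ and the constants implied by $O(\cdot)$ may depend on $\theta_i$ and $W$, except in expansions in $\theta_i$ itself.

\section{Motion of the Phase in a Static Universe}\label{motion}

In this section we drop the right-hand side of Eq.~\eqref{eom}:
\begin{equation}\label{pend}
\ddot\theta+\Gamma\dot\theta+\sin\theta=0 .
\end{equation}
For $\Gamma=0$ the solution is $\sin(\theta/2)=k\sn(t+K,k)$ with $k=\sin(\theta_i/2)$. We write $K=K(k)$ and $K'=K(\sqrt{1-k^2})$ for the complete elliptic integrals, and define
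\begin{equation}
T=4K,\qquad\Omega=2\pi/T,\qquad\nu_j=j\Omega .
\end{equation}
This solution is even in $t$ and changes sign under $t\to t+T/2$.

We have $\sin\theta=-2k\,\frac{d}{dt}\cn(t+K)$ and $\cos\theta=1-2k^2\sn^2(t+K)$. The Fourier series of $\cn$ and $\sn^2$ \cite[\S22.11]{DLMF} then give $u=\sum_{j\in\mathbb Z}u_je^{i\nu_jt}$. The coefficient $u_0$ is real, and $u_{\pm j}=i^jr_j$ for $j\ge1$, where
\begin{equation}\label{rj}
r_j=2\Omega\,\varphi_j(\nu_j),\qquad
\varphi_j(\nu)=\begin{cases}\nu/\cosh K'\nu,&j\text{ odd},\\ \nu/\sinh K'\nu,&j\text{ even}.\end{cases}
\end{equation}
Thus $X_{lj}=\im(u_l\bar u_j)$ vanishes unless $l+j$ is odd. Our results will involve the weights
\begin{equation}\label{aj}
a_j=4\pi\nu_j\sum_{\substack{l\ge1\\ l+j\ {\rm odd}}}\frac{l^2X_{lj}}{l^2-j^2},\qquad
X_{lj}=r_lr_j\sin\frac{\pi(l-j)}2\quad(l,j\ge1).
\end{equation}
They decrease exponentially with $j$.

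For small $\Gamma>0$ we divide the motion into swings between turning points, with amplitudes $x_0=\theta_i,x_1,\dots$. Let $\theta(t;x)$ be the solution released from rest at $x$. The equation for $\theta/x$ is smooth down to $x=0$, and the turning points are simple zeros of $\dot\theta/x$. Hence the duration $t_1(x)$ of a swing is smooth in $(x,\Gamma)$, and
\begin{equation}\label{map}
x_{n+1}=x_n\,[1-\Gamma\rho(x_n,\Gamma)]
\end{equation}
with $\rho$ smooth. Energy balance gives $\rho(x,0)=\int_0^{t_1}\dot\theta^2dt/(x\sin x)$, so $\rho\ge c>0$ on $[0,\theta_i]$.

It follows that $\Gamma\sum_n x_n\le C$ and $0<\partial x_{n+1}/\partial x_n\le1+C\Gamma x_n$. Therefore $\partial x_n/\partial x_0\le C$, and the $n$th turning time has derivative $O(n)$ with respect to $x_0$. Uniformly in small $\Gamma\ge0$, we obtain
\begin{equation}\label{shear}
|\partial_x\theta(t;x)|+|\partial_x\dot\theta(t;x)|\le C(1+t).
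\end{equation}

Successive swings produce charges of opposite sign. To add them we will use the identity
\begin{equation}\label{alt}
\sum_{n\ge0}(-1)^nb_n=\frac{b_0}2+\frac12\sum_{n\ \rm even}\delta^2b_n,\qquad \delta b_n=b_{n+1}-b_n .
\end{equation}
If $b_n$ has a nonzero limit, the right-hand side is the limit of the mean of two consecutive partial sums.

\section{Baryon Asymmetry at Lowest Order}\label{born}

The quantity computed in Refs.~\cite{KKA,KAK} is the difference of the densities~\cite{DFRS}
\begin{equation}
n_{B,\overline B}=\frac{g^2f^2}{2\pi^2}\int_0^\infty\omega^2d\omega\,\Big|\int_{-\infty}^\infty e^{2i\omega t\pm i\theta(t)}dt\Big|^2 .
\end{equation}
Here $\theta=\theta_i$ for $t<0$, $\theta$ obeys Eq.~\eqref{pend} with $\Gamma>0$ for $t>0$, and terms supported at $\omega=0$ are dropped. Set $w=\dot u$ and $\hat w(\nu)=\int e^{i\nu t}w\,dt$. An integration by parts shows that this difference corresponds to
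\begin{equation}\label{A0}
A_0(\theta_i,\Gamma)=\frac12\int\sgn\nu\,|\hat w|^2d\nu
=2\,{\rm PV}\!\iint\frac{dt\,dt'}{t-t'}\,\frac{d\cos\theta(t)}{dt}\,\frac{d\sin\theta(t')}{dt'} .
\end{equation}
This is a continuous quadratic form of $w\in L^2$, invariant under time translations. Energy balance gives $\|w\|^2=(1-\cos\theta_i)/\Gamma$.

\subsection{Arbitrary friction}

Let $\lambda_\pm=e^{\pm y}$, $\Gamma=2\cosh y$ and $\sigma=\lambda_+-\lambda_-$. The linearized solution is $\theta_i\vartheta(t)$, where
\[
\dot\vartheta=\frac{e^{-\lambda_+t}-e^{-\lambda_-t}}{\sigma},\qquad
-\vartheta\dot\vartheta=\frac{\lambda_+e^{-2\lambda_-t}-\Gamma e^{-\Gamma t}+\lambda_-e^{-2\lambda_+t}}{\sigma^2}.
\]
The two derivatives in Eq.~\eqref{A0} are $-\theta_i^2\vartheta\dot\vartheta+O(\theta_i^4)$ and $\theta_i\dot\vartheta+O(\theta_i^3)$ in $L^2$. A term $e^{-pt-qt'}$ contributes $I(p,q)=\ln(q/p)/(p+q)$ to the principal-value integral. Hence $A_0=c_3\theta_i^3+O(\theta_i^5)$, where
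\[
c_3=\frac2{\sigma^3}\big[\lambda_+\tilde I(2\lambda_-)-\Gamma\tilde I(\Gamma)+\lambda_-\tilde I(2\lambda_+)\big],\qquad \tilde I(p)=I(p,\lambda_+)-I(p,\lambda_-).
\]
With $Z=2\Gamma^2+1$, the coefficients of $y$, $\ln\Gamma$ and $\ln2$ in the bracket are $\sigma^2/Z$, $-\Gamma\sigma/Z$ and $\Gamma\sigma(1/3-2/Z)$. The cubic coefficient, which was fitted numerically in Ref.~\cite{KKA}, is therefore
\begin{equation}\label{cubic}
c_3(\Gamma)=\frac{2}{2\Gamma^2+1}\left[\frac{\arccos(\Gamma/2)}{\sqrt{4-\Gamma^2}}+\frac{\Gamma\ln(\Gamma/2)}{4-\Gamma^2}+\frac{2\ln2}{3}\,\Gamma\right],
\end{equation}
continued analytically to $\Gamma\ge2$. The value $c_3(0)=\pi/2$ reproduces Ref.~\cite{DFRS}.

Now let $\theta_i\to\pi$, and shift time so that $\theta$ first equals $\pi/2$ at $t=0$. On bounded intervals, $(\theta,\dot\theta)$ converges uniformly to the orbit $\theta_*$ which leaves the hilltop along its unstable manifold. The squared norm $\|w\|^2$ converges to $2/\Gamma=\|w_*\|^2$. Together these facts imply $w\to w_*$ in $L^2$. Thus the asymmetry saturates for every $\Gamma>0$, at a finite value $A_*(\Gamma)$.

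For large $\Gamma$, the relation $\dot\theta_*(t)=-\int_0^\infty e^{-\Gamma\tau}\sin\theta_*(t-\tau)\,d\tau$ gives $|\dot\theta_*|\le1/\Gamma$, and then $\Gamma\dot\theta_*=-\sin\theta_*+O(\Gamma^{-2})$. As a function of $t/\Gamma$, $u$ therefore tends to $\tanh+i\sech$. Its derivative converges in $L^2$ by the same argument, and the limit has Fourier transform $\pi\nu[1/\sinh(\pi\nu/2)+1/\cosh(\pi\nu/2)]$. Consequently
\begin{equation}\label{zeta3}
\lim_{\Gamma\to\infty}\Gamma A_*(\Gamma)=4\pi^2\int_0^\infty\frac{\nu^2d\nu}{\sinh\pi\nu}=\frac{14\,\zeta(3)}{\pi}.
\end{equation}

\subsection{Weak friction}

As $\Gamma\to0$, both $n_B$ and $n_{\overline B}$ grow as $1/\Gamma$, so we need a form of $A_0$ in which they have already cancelled. Define
\[
\Psi(\tau)=\int_{-\infty}^\infty h\big(\theta(t)-\theta(t+\tau)\big)\,dt,\qquad h(x)=x-\sin x .
\]
The linear part of $h$ contributes $\theta_i\tau$. Differentiating the rest twice gives
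\[
\Psi''(\tau)=\im\int w(t-\tau)\bar w(t)\,dt=\frac1{2\pi}\int|\hat w|^2\sin\nu\tau\,d\nu,\qquad\Psi(0)=\Psi'(0)=0 .
\]
Hence $\Psi=(2\pi)^{-1}\int|\hat w|^2h(\nu\tau)\,\nu^{-2}d\nu$. Since $\int_0^\infty h(x)x^{-3}dx=\pi/4$, we have the exact representation
\begin{equation}\label{time}
A_0=4\int_0^\infty\frac{\Psi(\tau)}{\tau^3}\,d\tau .
\end{equation}

Splitting the $t$ integral into the region $t<0$ and the successive swings, we find
\begin{align*}
A_0&=2\int_0^\infty\frac{h(\theta_i-\theta(t))}{t^2}\,dt+\sum_{n\ge0}(-1)^nF_\Gamma(x_n),\\
F_\Gamma(x)&=4\int_0^\infty\frac{d\tau}{\tau^3}\int_0^{t_1(x)}h\big(\theta(t;x)-\theta(t+\tau;x)\big)\,dt .
\end{align*}
The first term is continuous at $\Gamma=0$ by dominated convergence. By Eq.~\eqref{shear}, the $x$ derivative of the inner integral in $F_\Gamma$ is bounded by $C\min(\tau^3,\tau)$. So $F'_\Gamma(x)$ is jointly continuous in $x$ and $\Gamma$, including at $\Gamma=0$.

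By Eq.~\eqref{map}, $\delta x_n=O(\Gamma)$ and $\delta x_{n+1}=\delta x_n[1+O(\Gamma)]$. The mean value theorem then gives $\delta^2F_\Gamma(x_n)=o(1)\,|\delta x_n|$, uniformly in $n$. Since $\sum_n|\delta x_n|=\theta_i$, Eq.~\eqref{alt} shows that the alternating sum tends to $F_0(\theta_i)/2$. The limit of $A_0$ is therefore given by Eq.~\eqref{time}, with $\Psi$ replaced by
\[
\Psi_0(\tau)=\int_0^\tau h\big(\theta_i-\theta(t)\big)\,dt+\frac12\int_0^{T/2}h\big(\theta(t)-\theta(t+\tau)\big)\,dt ,
\]
where $\theta$ is now undamped.

The linear parts again add up to $\theta_i\tau$. In the remainder we insert
\[
\sin[\theta(t)-\theta(t')]=\sum_{l,j\in\mathbb Z}X_{lj}\cos\nu_lt\,\cos\nu_jt' .
\]
For odd $l+j$ one has $\int_0^\pi\cos lx\cos jx\,dx=0$ and $\int_0^\pi\cos lx\sin jx\,dx=2j/(j^2-l^2)$. Up to a term linear in $\tau$, $\Psi_0$ thus equals
\[
-\sum_{j\ne0}\sum_lX_{lj}\,\frac{\sin\nu_j\tau}{\Omega}\Big[\frac1j-\frac j{j^2-l^2}\Big]=-\sum_{j\ge1}\frac{a_j}{\pi\nu_j^2}\sin\nu_j\tau .
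\]
The condition $\Psi_0'(0)=0$ fixes the linear term, so $\Psi_0=\sum_ja_jh(\nu_j\tau)/\pi\nu_j^2$. We conclude that, for every $0<\theta_i<\pi$,
\begin{equation}\label{weak}
\boxed{\;\lim_{\Gamma\to0}A_0(\theta_i,\Gamma)=\sum_{j\ge1}a_j
=16\pi\Omega^5\sum_{\substack{j=2,4,\dots\\ l=1,3,\dots}}\frac{j^2l^2\,\sin[\pi(l-j)/2]}{(l-j)\sinh(jK'\Omega)\cosh(lK'\Omega)}\;}
\end{equation}
The last form follows by combining the terms $(l,j)$ and $(j,l)$.

\section{Baryon Asymmetry for Stable Fermions}\label{stable}

The mode $\nu=\nu_j$ is resonant and fills up in a time of order $1/\mu r_j$. With the microscopic friction $\Gamma=g^2/8\pi$ of Ref.~\cite{DFRS}, one has $\mu/\Gamma\sim f/gm\gg1$. The lowest order then fails long before the phase comes to rest.

We therefore return to Eqs.~\eqref{bloch} and~\eqref{eom}, first with $\gamma=\Gamma=0$. We take $g\to0$ at fixed $\mu$, which is the hierarchy $\Lambda\ll f$ of the model. The force then vanishes, and $\theta$ follows the undamped solution. We extend this solution evenly to $t<0$, and assume from now on that $W$ is not a multiple of $\Omega$.

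\subsection{Exact evolution}

Let $U_\nu(t)$ be the evolution operator of Eq.~\eqref{H}, and let $R(t)$ be the corresponding rotation of $\bm S$. The Hamiltonian is even in $t$ and obeys $\sigma_3H_\nu\sigma_3=-H_{-\nu}$. In particular, $\sigma_3$ maps the ground state of $H_\nu$ to the excited state of $H_{-\nu}$. It follows that
\begin{equation}\label{cpt}
U_{-\nu}(t)=\sigma_3U_\nu(-t)\sigma_3,\qquad s(-\nu,t)=-s(\nu,-t).
\end{equation}
The charge is thus $N(t)=\mu^{-2}\int_0^W\nu^2[s(\nu,t)-s(\nu,-t)]\,d\nu$.

We divide $[0,W]$ into cells $|\Delta|\le\Omega/2$, where $\Delta=\nu-\nu_j$. In the $j$th cell we write
\[
(-1)^jU_\nu(T)=q_0-i\bm q\cdot\bm\sigma,\qquad q_0=\cos\frac\alpha2,\quad|\bm q|=\sin\frac\alpha2 .
\]
Then $R_T=R(T)$ is the rotation by $\alpha$ about $\hat{\bm q}$. For integer $M$ we have $R(t+MT)=R(t)R_T^M$ and $(R_T^M-R_T^{-M})\bm v=2\sin(M\alpha)\,\hat{\bm q}\times\bm v$. The average of $N$ over the period $|t-MT|\le T/2$ is therefore
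\begin{equation}\label{floq}
\overline N_M=\int_0^W\frac{\sin M\alpha}{\sin(\alpha/2)}\,D(\nu)\,d\nu,\qquad
D=\frac{2\nu^2}{\mu^2}\,\bm P\cdot\big(\bm q\times\bm v(0)\big),
\end{equation}
where $\bm P=T^{-1}\int_{-T/2}^{T/2}R(t)^{\sf T}\bm e_3\,dt$. This formula is exact in $\mu$.

The integrand is bounded uniformly in $M$, and the mean of $\sin M\alpha$ over $M$ vanishes for every $\alpha$. Hence, for all $\mu$ and $\theta_i$,
\begin{equation}\label{zero}
\lim_{t\to\infty}\frac1t\int_0^tN(t')\,dt'=0 .
\end{equation}
Stable fermions retain no mean asymmetry.\footnote{Ref.~\cite{DFRS} also obtains zero for equal bare masses, by averaging over $Q$--$L$ oscillations at fixed $\theta$. The origin of Eq.~\eqref{zero} is different: for vanishing bare masses the two mass eigenstates have equal energies, and the loss is driven by the motion of $\theta$. Time-reversal arguments of this kind are familiar for directed currents in driven systems~\cite{Flach}.}

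\subsection{Small mixing}

For $\mu\ll1$, perturbation theory is reliable over a single period, which is all that Eq.~\eqref{floq} requires. Call the components $1,2$ of a vector transverse. The transverse parts of $\bm q$ and $\bm P$ are odd in $\mu$, while $q_0$, $q_3$ and $P_3$ are even. To first order, $|\bm q_\perp|=\frac\mu2|\int_0^Te^{i\nu t}u\,dt|$. Thus, with $r_0=|u_0|$,
\begin{equation}\label{q}
q_0=\cos\frac{\Delta T}2+O(\mu^2),\quad q_3=\sin\frac{\Delta T}2+O(\mu^2),\quad|\bm q_\perp|=\frac{\mu Tr_j}2+O(\mu|\Delta|+\mu^3).
\end{equation}
Each term of the triple product in $D$ has two transverse factors. In each cell, $D$ is therefore $\nu^2/E$ times an analytic function of $\nu$ and $\mu^2$. In particular $D=D_0+O(\mu)$ uniformly, where $D_0$ is smooth in each cell and $D_0(0)=0$.

To find $D_0(\nu_j)$ for $j\ge1$, note that $2D_0(\nu_j)$ is the $\mu\to0$ limit of the integrand in Eq.~\eqref{floq} for $M=1$. To lowest order, $z=\mu\psi$ and $s=-1+\mu^2|\psi|^2/2$, where $\dot\psi=-i\nu\psi+iu$ and $\psi(0)=u(0)/\nu$. At $\nu=\nu_j$ this gives
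\[
e^{i\nu_jt}\psi=iu_jt+\psi_c+(\text{periodic with zero mean}),\qquad
\psi_c=\sum_l\frac{u_l}{\nu_j}-\sum_{l\ne-j}\frac{u_l}{\nu_j+\nu_l}.
\]
The averages of $|\psi|^2$ over the periods centred at $T$ and $-T$ differ by $4T\im(\bar u_j\psi_c)$. Combining the terms $\pm l$ and comparing with Eq.~\eqref{aj}, we obtain
\begin{equation}\label{D0}
D_0(\nu_j)=T\nu_j^2\im(\bar u_j\psi_c)=2T\nu_j\sum_{\substack{l\ge1\\ l+j\ {\rm odd}}}\frac{l^2X_{lj}}{l^2-j^2}=\frac{a_j}{\Omega}.
\end{equation}

Now let $\mu\to0$ with $\mu MT\to\tau>0$. Denote the kernel in Eq.~\eqref{floq} by $\mathcal K$, and let $\mathcal K_0=\sin(M\Delta T)/\sin(\Delta T/2)$. The latter is a Dirichlet kernel with $L^1$ norm $O(\ln M)$, so $\int\mathcal K_0D\,d\nu\to\sum_{\nu_j<W}a_j$.

Both kernels are bounded by $2M$, and Eq.~\eqref{q} gives $\alpha=|\Delta|T+O(\mu^2/|\Delta|)$ for $|\Delta|\ge\mu$. With $\Delta=\mu x$, it follows that $\mu|\mathcal K-\mathcal K_0|\le C_\tau\min(1,x^{-2})$. At fixed $x$,
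\[
\mu(\mathcal K-\mathcal K_0)\to\frac2T\left[\frac{\sin\big(\tau\sqrt{x^2+r_j^2}\big)}{\sqrt{x^2+r_j^2}}-\frac{\sin\tau x}x\right].
\]
The integral of this limit over $x$ is $\Omega\,[J_0(r_j\tau)-1]$, because $\int_0^\infty\sin(a\cosh y)\,dy=\frac\pi2J_0(a)$ for $a>0$. The cell $j=0$ does not contribute, since $D_0(0)=0$. Dominated convergence yields
\begin{equation}\label{bessel}
\boxed{\;\overline N_M\to\sum_{0<\nu_j<W}a_j\,J_0(r_j\tau)\;}
\end{equation}
At small $\tau$ this reproduces Eq.~\eqref{weak} by an independent route. The lowest-order asymmetry is thus a plateau at times $1\ll t\ll1/\mu$. Each term subsequently oscillates away at its own Rabi frequency $\mu r_j$.

We will also need a bound that holds at all times. Let $\mathcal N(t,t_0)$ be the charge at time $t$ when the modes start from $\bm v(t_0)$ at a time $t_0\in[0,T/2]$. The evolution is $R(t')R_T^MR(t_0)^{-1}$ with $0\le t'<T$. The outer factors move $\bm e_3$ by $O(\mu)$. By Eq.~\eqref{q}, the axis $\hat{\bm q}$ has transverse part $O(\eta)$, where $\eta=\min(1,\mu/|\Delta|)$. Every power of $R_T$ therefore moves $\bm e_3$ by $O(\eta)$. Since $|\bm v_\perp|=\mu/E$,
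\[
s=-\frac\nu E\,(R_T^M)_{33}+O(\eta\mu/E).
\]
By Eq.~\eqref{cpt}, $(R_T^M)_{33}=(R_T^{-M})_{33}$ is even in $\nu$, so the first term drops out of the charge. Hence
\begin{equation}\label{logb}
|\mathcal N(t,t_0)|\le\frac C\mu\int_0^W\eta\,d\nu=O\Big(\ln\frac1\mu\Big).
\end{equation}

\section{Final Asymmetry with Decays and Backreaction}\label{final}

\subsection{Summation over the swings}

We now fix $\mu,\gamma>0$ and follow the coupled equations~\eqref{bloch} and~\eqref{eom} until the phase is at rest. Only afterwards do we send $\varepsilon=\Gamma+g^2$ to zero. In this subsection the constants may also depend on $\mu$ and $\gamma$.

At the $n$th turning point we apply the reflection~\eqref{refl} if necessary, so that $\theta=x_n>0$. We write $\bm S=\bm v+x_n\xi_n$, where $\xi_n$ is a continuous function of $\nu$, measured in the supremum norm. The total energy cannot increase and the fermions start in their ground state, so $x_n\le\theta_i$.

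Both the force and the precession of $\bm S$ vanish at $\bm S=\bm v$. The equations for $\theta/x$ and $(\bm S-\bm v)/x$ are therefore smooth down to $x=0$. As in Section~\ref{motion}, one swing defines a map
\[
x_{n+1}=x_n\,[1-\Gamma\rho_1-g^2\rho_2],\qquad\xi_{n+1}=\Xi ,
\]
and adds $(-1)^nb_n$ to $A_{\rm fin}$, with $b_n=x_nB$. For bounded $\xi_n$ and small $\varepsilon$, the quantities $\rho_1$, $\rho_2$, $\Xi$ and $B$ are smooth functions of $(x_n,\xi_n,\Gamma,g^2)$ with bounded derivatives.

At $\varepsilon=0$, $\Xi$ is affine in $\xi$, and its linear part has norm $e^{-\gamma t_1}\le e^{-\pi\gamma}$. For small $\varepsilon$ it thus maps a large ball into itself and is a contraction in $\xi$, with a constant $\beta<1$. Let $\xi_*(x)$ be its fixed point at $\varepsilon=0$. This is the periodic response to the undamped motion.

Both $\rho_1$ and $\rho_2$ are positive at $\xi_*$. For $\rho_1$ this was shown in Section~\ref{motion}. For $\rho_2$, the work done on the fermions in one swing of the periodic state equals the energy removed by decays:
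\[
\rho_2\,x\sin x=\frac{\gamma}{8\pi^2\mu^2}\int_0^{t_1}\!dt\int\nu^2E\,(1-\bm v\cdot\bm S)\,d\nu
\ge\frac{\gamma}{16\pi^2\mu^2}\int_0^{t_1}\!dt\int\nu^2E\,|\bm S-\bm v|^2d\nu .
\]
The inequality uses $|\bm S|\le1$. The function $(\bm S-\bm v)/x$ is driven by $-\dot{\bm v}/x$, so it does not vanish identically, even at $x=0$. Hence $\rho_2\ge c>0$ on $[0,\theta_i]$.

The contraction gives $\|\delta\xi_{n+1}\|\le\beta\|\delta\xi_n\|+C\varepsilon$. Therefore $\|\delta\xi_n\|$ and $\|\xi_n-\xi_*(x_n)\|$ are both $O(\beta^n+\varepsilon)$. After a fixed number of swings we then have $x_{n+1}\le(1-c\varepsilon)x_n$. So the phase does come to rest, and $\sum_nx_n=O(1/\varepsilon)$. Taking one more difference,
\[
|\delta^2x_n|\le C\varepsilon x_n(\beta^n+\varepsilon),\qquad
\|\delta^2\xi_{n+1}\|\le\beta\|\delta^2\xi_n\|+C(\beta^n+\varepsilon)^2 .
\]
These imply $\|\delta^2\xi_n\|\le C(\beta^n+\varepsilon^2)$ and $|\delta^2b_n|\le Cx_n(\beta^n+\varepsilon^2)$.

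The terms with $n>n_0$ in Eq.~\eqref{alt} thus contribute at most $C(\beta^{n_0}+\varepsilon)$, and each of the others is continuous at $\varepsilon=0$. The limit of $A_{\rm fin}$ is therefore the right-hand side of Eq.~\eqref{alt}, evaluated on the undamped motion. It does not depend on how the damping is shared between friction and backreaction.

On the undamped motion, the solution of Eq.~\eqref{bloch} gives
\[
N(t)=e^{-\gamma t}\mathcal N(t,0)+\gamma\int_0^te^{-\gamma(t-t_0)}\mathcal N(t,t_0)\,dt_0 .
\]
This approaches, exponentially fast, a function which changes sign under $t\to t+T/2$. So $\gamma\int_0^tN\,dt'$ approaches a constant plus a function of the same kind. The constant is the mean of two consecutive partial sums that we need. It also equals $\lim_{p\downarrow0}\gamma\int_0^\infty e^{-pt}N\,dt$. Since $\mathcal N$ changes sign when both arguments are shifted by $T/2$, we find
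\begin{equation}\label{exact}
\lim_{\varepsilon\to0}A_{\rm fin}=G(0)+\frac\gamma2\int_0^{T/2}G(t_0)\,dt_0,\qquad
G(t_0)=\gamma\int_0^\infty e^{-\gamma t}\,\mathcal N(t_0+t,t_0)\,dt .
\end{equation}
This holds for all $\mu,\gamma>0$.

\subsection{Explicit formula}

Let $\mu$ and $\gamma$ now be small, with any ratio. By Eq.~\eqref{logb}, the second term in Eq.~\eqref{exact} is $O(\gamma\ln\mu^{-1})$. With the same accuracy, $G(0)=\gamma T\sum_{M\ge1}e^{-\gamma MT}\overline N_M$. Inserting Eq.~\eqref{floq} and summing the geometric series turns this into
\[
\int_0^W\frac{\gamma T\,q_0\,D}{2\sinh^2(\gamma T/2)+2|\bm q|^2}\,d\nu .
\]

In the cell $j=0$, Eq.~\eqref{cpt} shows that $q_3$ is odd in $\nu$. Hence $q_3=\sin(\nu T/2)+O(\mu^2\nu)$ and $|\bm q|\ge c\nu$. As $|D|\le C\nu^2/E$, this cell contributes $O(\gamma\int d\nu/E)=O(\gamma\ln\mu^{-1})$.

In a cell $j\ge1$, set $\varrho^2=\Delta^2+\mu^2r_j^2$. Since $r_j>0$, Eqs.~\eqref{q} and~\eqref{D0} give
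\[
|\bm q|^2=\frac{T^2\varrho^2}4\,[1+O(\varrho)],\qquad|\bm q|\ge c\varrho,\qquad q_0D=\frac{a_j}\Omega+O(\varrho).
\]
The integrand is then
\[
\frac{a_j}\pi\,\frac{\gamma}{\gamma^2+\mu^2r_j^2+\Delta^2}+O(\gamma/\varrho).
\]
The error integrates to $O(\gamma\ln\mu^{-1})$. Extending the first term to all $\Delta$ costs $O(\gamma)$, and a last cell whose centre lies above $W$ also contributes $O(\gamma)$. We arrive at the main result:
\begin{equation}\label{main}
\boxed{\;\lim_{g,\Gamma\to0}A_{\rm fin}=\sum_{0<\nu_j<W}\frac{a_j}{\sqrt{1+\chi^2r_j^2}}+O\Big(\gamma\ln\frac1\mu\Big),\qquad\chi=\frac\mu\gamma\;}
\end{equation}
The limit is taken at fixed $\mu$, $\gamma$ and $W$, and the error estimate is uniform in $\chi$. Relative to an individual term, the error is of order $\max(\mu,\gamma)\ln\mu^{-1}$. The dependence of the sum on a large cutoff is exponentially small. We denote its value at $W=\infty$ by $\mathcal A(\theta_i,\chi)$; this is the series in Eq.~\eqref{intro}.

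\subsection{Dependence on the initial phase}

For small $\theta_i$, Eqs.~\eqref{rj} and~\eqref{aj} give $r_1=\theta_i/2$, $r_2=\theta_i^2/8$, $a_1=\pi\theta_i^3/3$ and $a_2=\pi\theta_i^3/6$, with relative errors $O(\theta_i^2)$. Moreover $\sum_{j\ge3}|a_j|=O(\theta_i^5)$. Uniformly in $\chi$, we have
\begin{equation}\label{small}
\mathcal A=\frac{\pi\theta_i^3}{3\sqrt{1+\chi^2\theta_i^2/4}}+\frac{\pi\theta_i^3}{6\sqrt{1+\chi^2\theta_i^4/64}}+O(\theta_i^5).
\end{equation}
The known law $\pi\theta_i^3/2$ requires $\chi\theta_i\ll1$. For $\chi\gg1$ there are two further regimes. The cubic coefficient drops by a factor of three for $\chi^{-1}\ll\theta_i\ll\chi^{-1/2}$. The dependence becomes linear, $\mathcal A\simeq4\pi\theta_i/3\chi$, for $\chi^{-1/2}\ll\theta_i\ll\chi^{-1/4}$.

Near the hilltop, $K\simeq\ln[8/(\pi-\theta_i)]$, $K'\to\pi/2$ and $\Omega\to0$. We rewrite Eq.~\eqref{aj} as
\[
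a_j=16\pi\Omega\,\nu_j\varphi_j(\nu_j)\sum_{d\ \rm odd}\frac{\sin(\pi d/2)}d\,Y_j(\nu_j+d\Omega),\qquad
Y_j(x)=\frac{x^2\varphi_{j+1}(x)}{x+\nu_j},
\]
where $d$ takes both signs and $Y_j(x)=0$ for $x\le0$. The total variation of $Y_j$ is bounded uniformly in $j$ and $\Omega$. Summation by parts then bounds the part of the sum with $|d|>d_0$ by $C/d_0$. This gives $|a_j|\le C\Omega\,\nu_j\varphi_j(\nu_j)$ uniformly, and it allows the limit to be taken term by term. Since $\sum_{d\ \rm odd}\sin(\pi d/2)/d=\pi/2$, we find $a_j/\Omega\to8\pi^2\nu^4/\sinh\pi\nu$ as $\nu_j\to\nu$.

The even and odd $j$ each form a Riemann sum with spacing $2\Omega$. If $\theta_i\to\pi$ with $\pi\chi/K\to\kappa$, dominated convergence gives
\begin{equation}\label{top}
\mathcal A\to\mathcal S(\kappa)=4\pi^2\int_0^\infty\frac{\nu^4d\nu}{\sinh\pi\nu}
\left[\Big(1+\frac{\kappa^2\nu^2}{\sinh^2\frac{\pi\nu}2}\Big)^{-1/2}+\Big(1+\frac{\kappa^2\nu^2}{\cosh^2\frac{\pi\nu}2}\Big)^{-1/2}\right].
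\end{equation}
Any fixed $\chi$ corresponds to $\kappa=0$. This includes the lowest-order curve~\eqref{weak}, for which $\chi=0$. The saturation value is therefore independent of $\chi$:
\begin{equation}\label{zeta5}
\boxed{\;\lim_{\theta_i\to\pi}\mathcal A=\frac{372\,\zeta(5)}{\pi^3}\approx12.44,\qquad\Delta n_B\to\frac{93\,\zeta(5)}{2\pi^5}\,g^2f^2m\;}
\end{equation}
It is about $0.255$ times the cubic law extrapolated to $\theta_i=\pi$.

The function $\mathcal S$ decreases with $\kappa$. As $\kappa\to\infty$,
\[
\kappa\,\mathcal S(\kappa)\to4\pi^2\int_0^\infty\frac{\nu^3e^{\pi\nu/2}}{\sinh\pi\nu}\,d\nu=\frac{768}{\pi^2}\sum_{n\ge0}\frac1{(4n+1)^4}.
\]
In this part of the scaling region, $\mathcal A\approx24.8\,\chi^{-1}\ln[8/(\pi-\theta_i)]$. For slowly decaying fermions the asymmetry thus rises logarithmically towards the hilltop. It levels off only when $\pi-\theta_i$ is exponentially small in $\chi$.

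\section{Discussion and Conclusion}

We have obtained the dependence of the baryon asymmetry on the initial phase in analytic form. For the lowest-order model of Refs.~\cite{KKA,KAK}, saturation holds at every friction and the cubic coefficient is given by Eq.~\eqref{cubic}. At weak friction the entire curve is the series~\eqref{weak}. The saturation values at strong and weak friction are given by Eqs.~\eqref{zeta3} and~\eqref{zeta5}.

Beyond lowest order, the outcome depends on the competition between the decay width and the Rabi frequencies $\sqrt2\,gfr_j$. When decays are faster, Eq.~\eqref{main} reduces to the weak-friction curve, even if the phase is damped by the backreaction alone. In this regime the disputed form of the friction~\cite{Cline} does not affect the answer. When decays are slower, Pauli blocking suppresses each resonance separately. This changes the shape of the curve at both small and large phases.

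These results have a definite range of validity. The phase is treated as a homogeneous classical field, the bare fermion masses are neglected, and decays are modelled by a single relaxation rate. The explicit formula~\eqref{main} assumes $gf,\gamma\ll m$. Its error constant depends on $\theta_i$ and on the cutoff, so Eqs.~\eqref{small}--\eqref{zeta5} describe the leading term once that limit has been taken. We have not treated exactly stable fermions at finite $g$ for arbitrarily long times. We have also left out the expansion of the universe, which moves modes through the resonances and gives another way to relieve Pauli blocking. Including it is the natural next step.

\end{document}
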